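# A Short Proof of the Density Bound for Temporal Network Creation Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In a temporal network creation game, selfish agents buy time-labeled edges in order to reach each other. Bilò et al. (IJCAI 2023) proved that an equilibrium on $n$ agents has fewer than $\sqrt6\,n^{3/2}+n$ edges, so the Price of Anarchy is $\mathcal O(\sqrt n)$. We give a simpler proof, which also removes the additive term $n$. It rests on one observation: the paths that certify an agent's need for its different edges meet only in that agent. The bound then follows by adding up the sizes of disjoint sets of nodes.

## 1 Introduction

When links are available only at certain times, connectivity can be expensive. A connected static network contains a spanning tree, but a temporal network may need quadratically many of its edges to stay connected [1]. Bilò et al. [4] showed that this does not happen in networks formed by selfish agents, where every edge must be useful to the endpoint that pays for it. Their main theorem bounds the number of edges of such a network by $\mathcal O(n^{3/2})$. The goal of this paper is to explain that bound as directly as possible.

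### 1.1 Our Approach

The proof in [4] has three steps:

1. It excludes a configuration of five nodes, in which two agents with a common neighbor need four suitably labeled edges to reach the same two targets.
2. It finds a node with many suitable neighbors by the pigeonhole principle.
3. It estimates the union of the overlapping target sets of these neighbors by inclusion–exclusion.

We instead look at a single agent, and at the entire paths to its targets. These paths are disjoint apart from their start, so the agent can avoid any $j$ other nodes by giving up at most $j$ paths. In a group of agents with a common neighbor, we let each agent avoid those who meet that neighbor before it. The remaining targets are then all distinct. This removes both the forbidden configuration and the inclusion–exclusion estimate.

We keep several ideas from [4]: necessary edges and their targets, the pigeonhole step with its $2:1$ split, and the detour through a common neighbor. The disjointness is proved by exchanging path prefixes. This is a standard device for earliest-arrival paths [6], and a related rerouting occurs within the two-agent argument of [4].

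### 1.2 Our Contribution

We prove that every Greedy Equilibrium, and hence every Nash Equilibrium, has at most $\sqrt6\,n^{3/2}$ edges. This implies Theorem 9 of [4] and its consequence for the Price of Anarchy. The whole argument consists of Lemma 2 and Theorem 3. It uses no outside results and allows equal labels.

As a complement, we show that the quantity bounded by the argument, the number of necessary edges, can have order $n^{3/2}$ in general strategy profiles.

### 1.3 Related Work

The game of [4] places the network formation model of Bala and Goyal [2] on the temporal graphs of Kempe, Kleinberg and Kumar [9]. Besides the upper bound, [4] proves a lower bound of $\Omega(\log n)$ on the Price of Anarchy. The same authors later extended the upper bound to agents that only want to reach a set of terminals, again using the forbidden configuration [5]. Gawendowicz et al. [8] study a variant in which the agents choose the labels.

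Centrally designed networks can be very sparse. Casteigts, Peters and Schoeters [7] showed that every complete temporal graph has a temporally connected spanning subgraph with $\mathcal O(n\log n)$ edges. Baligács [3] recently reduced this to $7n$.

### 1.4 Model and Notation

**Temporal Graphs.** A *temporal graph* is an undirected graph in which each edge $e$ has a label $\lambda(e)\in\mathbb N$. A walk is *temporal* if its labels never decrease. A *temporal path* is a temporal walk without repeated nodes. A node $u$ *reaches* $v$ if there is a temporal path from $u$ to $v$, so every node reaches itself. A temporal walk from $u$ to $v$ also suffices, since cutting out its closed subwalks leaves a temporal path.

**The Game.** The agents are the $n\ge2$ nodes of a complete temporal *host graph*. Each agent $u$ chooses a set $S_u$ of other nodes and buys the edges to them. We write $(u,v)$ for an edge bought by $u$, and say that it *points to* $v$. The choices form a *strategy profile*. The bought edges, with their host labels, form the created network, in which they can be traversed in both directions. All walks below lie in this network.

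The cost of $u$ is $|S_u|$ plus $K$ times the number of nodes that $u$ does not reach, where $K>1$. A profile is a *Nash Equilibrium (NE)* if no agent can lower its cost by changing its set. It is a *Greedy Equilibrium (GE)* if no agent can do so by adding or dropping one edge. Every NE is a GE.

The *social cost* is the sum of the agents' costs. The *Price of Anarchy* $\mathsf{PoA}_{\mathrm{GE}}(n)$ is the largest ratio, over all host graphs on $n$ nodes, between the social cost of a GE and the minimum social cost on the same host graph. We define $\mathsf{PoA}_{\mathrm{NE}}(n)$ in the same way.

## 2 Properties of Equilibria

Fix any strategy profile. We first record why an agent keeps an edge.

**Definition 1 (necessary edge, witness path).** A bought edge $e=(u,v)$ is *necessary* if $u$ reaches some node that it would not reach after dropping $e$. For each necessary edge we fix one such node $x_e$, its *target*. We also fix one temporal path $P_e$ from $u$ to $x_e$, its *witness path*.

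Thus $x_e\ne u$, and every temporal walk from $u$ to $x_e$ uses $e$. In particular, $P_e$ starts with $e$. In a GE every bought edge is necessary, as otherwise its buyer would gain by dropping it.

**Lemma 2.** *The witness paths of two distinct necessary edges $e,f$ of an agent $u$ have no common node other than $u$.*

*Proof.* Suppose both paths contain $v\neq u$. By symmetry, assume that $P_e$ arrives at $v$ no later than $P_f$. Follow $P_e$ up to $v$ and then continue along $P_f$. This is a temporal walk from $u$ to $x_f$ whose only edge at $u$ is $e$. It avoids $f$, a contradiction. ∎

**Theorem 3.** *Every strategy profile has at most $\sqrt6\,n^{3/2}$ necessary edges. In particular, every GE has at most $\sqrt6\,n^{3/2}$ edges.*

*Proof.* Let $r=\sqrt{2n/3}$. Sort the necessary edges of each agent by label, breaking ties arbitrarily. Call the last $\lfloor 2r\rfloor$ of them *late* (all of them, if there are fewer) and the others *early*. There are at most $2rn$ late edges. Since $3rn=\sqrt6\,n^{3/2}$, it suffices to show that at most $r$ early edges point to any node $z$.

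Suppose instead that $(u_0,z),\dots,(u_k,z)$ are distinct early edges, sorted by label, with $k=\lfloor r\rfloor$. Each $u_j$ has $\lfloor 2r\rfloor$ late edges. Of their witness paths, keep those that avoid $u_0,\dots,u_{j-1}$. Let $X_j$ consist of $u_j$ and the targets of its kept paths. By Lemma 2, at most $j$ paths are discarded and the others have distinct targets, so
$$|X_j|\ \ge\ 1+\lfloor 2r\rfloor-j\ >\ 2r-j .$$

The sets $X_j$ are pairwise disjoint. Indeed, let $i<j$ and $x\in X_j$. Walk from $u_i$ through $z$ to $u_j$ and, if $x\ne u_j$, continue along the kept path to $x$. By the two sortings, this walk is temporal. It leaves $u_i$ by an early edge and never returns to $u_i$. Hence $x$ is neither $u_i$ nor the target of a late edge of $u_i$, so $x\notin X_i$.

Adding up the sizes gives the contradiction
$$n\ \ge\ \sum_{j=0}^{k}|X_j|\ >\ (k+1)\Bigl(2r-\frac k2\Bigr)\ >\ r\cdot\frac{3r}{2}\ =\ n. \qquad ∎$$

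## 3 Quality of Equilibria

The bound on the Price of Anarchy now follows as in [4].

**Corollary 4.** $\mathsf{PoA}_{\mathrm{NE}}(n)\le\mathsf{PoA}_{\mathrm{GE}}(n)\le\dfrac{\sqrt6\,n^{3/2}}{n-1}\in\mathcal O(\sqrt n)$.

*Proof.* In a GE every agent reaches every node, since buying the edge to an unreached node costs $1$ and saves at least $K$. So the social cost of a GE is its number of edges, which Theorem 3 bounds.

Every profile has social cost at least $n-1$. Either its network is connected and has at least $n-1$ edges, or it is disconnected and every agent pays at least $K$. ∎

The next example is not needed for the results above. It shows that the first statement of Theorem 3 is tight up to a constant factor.

**Proposition 5.** *For every $q\ge1$, there is a host graph on $n=3q^2$ nodes and a strategy profile with at least $q^3=(n/3)^{3/2}$ necessary edges.*

*Proof.* Take nodes $u_{ic}$, $z_{jc}$ and $x_{ij}$ for $i,j,c\in\{0,\dots,q-1\}$. For all $i,j,c$, the profile contains the edge $(u_{ic},z_{jc})$ with label $2(i+j)+1$ and the edge $(z_{jc},x_{ij})$ with label $2(i+j)+2$. We say that both have *type* $(i,j)$. All other host edges have label $1$ and are not bought.

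The types of two consecutive edges of a temporal path agree in at least one coordinate, and the sum of the coordinates does not decrease. So neither coordinate decreases. Hence a temporal path from $u_{ic}$ to $x_{ij}$ uses only edges with first coordinate $i$, and it must begin with $u_{ic},z_{j'c},x_{ij'}$ for some $j'$.

If $j'\neq j$, the path must continue to some $z_{j'c'}$ and then to $u_{ic'}$. The label decreases in this last step, which is impossible. Thus $u_{ic},z_{jc},x_{ij}$ is the only temporal path from $u_{ic}$ to $x_{ij}$, and all $q^3$ edges $(u_{ic},z_{jc})$ are necessary. ∎

## 4 Conclusion and Outlook

The density bound for equilibria follows from the disjointness of one agent's witness paths and a direct count of nodes. We have not narrowed the gap between $\Omega(\log n)$ and $\mathcal O(\sqrt n)$ for the Price of Anarchy, as Proposition 5 concerns general profiles rather than equilibria. The proposition does show that a smaller exponent would require more than counting necessary edges in an arbitrary network. Such a proof might use that an equilibrium is temporally connected, or that every edge along a witness path is itself necessary for its buyer.
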